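\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.5in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\colim}{\operatorname{colim}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\Mod}{\text{-}\mathbf{Mod}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Colimit Complexity via One Linear System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 18A10, 68Q15; Secondary 15A22}

\begin{abstract}
We give an elementary proof of the theorem of Basu and Isik that a polynomial $f$ has a small arithmetic circuit whenever multiplication by $f$ has a cheap colimit computation in the category of modules over a polynomial ring. We exhibit $f$ as an unknown in a single linear system, and solve this system by a recurrence which involves no division by polynomials. No theorem on greatest common divisors, denominators or elimination of divisions is needed. The proof works over every field and produces a skew circuit. It follows that colimit complexity and skew circuit complexity are polynomially equivalent.
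\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A polynomial $f \in R = k[x_1,\dots,x_n]$ can be regarded as the outcome of a sequence of arithmetic operations, and also as a morphism $R \xrightarrow{f} R$ of $R$-modules. Each point of view comes with a measure of complexity. The first leads to the size of arithmetic circuits. The second leads to the colimit complexity of Basu and Isik \cite{BI}, which counts the basic morphisms and colimits needed to build the morphism.

Basu and Isik prove three theorems comparing categorical complexity with circuit complexity. Two of them concern affine varieties, and are direct translations between gates and arrows. The third, \cite[Theorem 5.7]{BI}, is the one with a substantial proof. It states that \emph{if $R \xrightarrow{f} R$ has a colimit computation of cost $c$, then $f$ has an arithmetic circuit of size polynomial in $c$}. The goal of this paper is to prove that theorem using only linear algebra.

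The difficulty is that a colimit does not come with a recipe for evaluating its morphisms. The cocones over a diagram are the solutions of a homogeneous linear system, and the colimit cocone is the solution of which all the others are multiples. An arbitrary solution therefore carries an unwanted polynomial factor. The proof in \cite{BI}, which is the only earlier one that we know, finds a solution by Gaussian elimination over $k(x_1,\dots,x_n)$. It then clears denominators and removes the unwanted factor using two theorems of Kaltofen \cite{Kaltofen}, on circuits for denominators and for greatest common divisors. Finally, it obtains $f$ as a quotient of entries of two colimit cocones, and removes the divisions by Strassen's theorem \cite{Strassen}.

We never create the unwanted factor. After the substitution $x \mapsto tx$, a bound on the degree in $t$ forces this factor to be independent of $t$, so that it is determined by the value of the cocone at any one value of $t$. We prescribe one cocone at $t=0$, and match the other cocone with it at $t=1$. The polynomial $f$ can then be read off from the second cocone at $t=0$, without forming a quotient. All of these conditions are linear in the coefficients of the powers of $t$.

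Several of the ingredients are borrowed. The reduction to the initial diagram, and the description of cocones by linear equations, are from \cite{BI}; we include proofs. Finding a solution of least degree of a matrix pencil by comparing coefficients belongs to Kronecker's theory of minimal indices (see \cite[Chapter XII]{Gantmacher}). Restriction to a line is a device used in \cite{Kaltofen}, and greatest common divisors are computed from linear systems in \cite{BGH}. Lemma~\ref{lem:solve} is an easy instance of Strassen's idea of expanding around a point \cite{Strassen}, which was adapted to quotients of determinants by Kaltofen and Koiran \cite{KK}. Our contribution is the system \eqref{eqn:system}, which makes this easy instance sufficient.

The paper is organized as follows. Section~\ref{sec:definitions} contains the definitions, and Section~\ref{sec:facts} two short lemmas. In Section~\ref{sec:comparison} we prove the theorem, over an arbitrary field, with a circuit of size $\bigO(c^5\log^2(2c))$ (Theorem~\ref{thm:main}). This circuit is skew, that is, it multiplies only by variables and constants. Skew circuits can in turn be simulated by colimits (Proposition~\ref{prop:converse}). Hence the sequences of polynomially bounded colimit complexity form exactly the complexity class of the determinant (Remark~\ref{rem:VBP}), which sharpens the quasi-polynomial comparison in \cite[Remark 5.8]{BI}. Section~\ref{sec:open} poses two questions.

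The proof of Theorem~\ref{thm:main} uses no result from the works cited above. Background on colimits can be found in \cite{Maclane}, and on circuits in \cite{Burgisser}.

\section{Colimit computations and circuits}
\label{sec:definitions}

We begin by fixing the two models of computation.

\begin{notation}
Throughout, $k$ is an arbitrary field, $x=(x_1,\dots,x_n)$, $R=k[x]$, $F=k(x)$, and $\Lambda = k \cup \{x_1,\dots,x_n\}$. The degree of a vector of polynomials is the largest total degree of its entries. All constants implied by the $\bigO$-notation are absolute.
\end{notation}

A \emph{diagram} $D$ in $R\Mod$ assigns a module to each vertex of a finite directed graph, and a homomorphism to each edge. A \emph{cocone} over $D$ with vertex $W$ is a family of homomorphisms $\psi_r: D(r) \to W$ such that $\psi_r = \psi_{r'} \circ D(e)$ for every edge $e: r \to r'$. A \emph{colimit} is a cocone through which every cocone factors uniquely. The \emph{basic morphisms} are
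\[
R \xrightarrow{\lambda} R \quad (\lambda \in \Lambda), \qquad
R \xrightarrow{i_1,\, i_2,\, \Delta} R \oplus R, \qquad
R \oplus R \xrightarrow{+} R, \qquad
R \to 0,
\]
where $i_1,i_2$ are the two inclusions and $\Delta$ is the diagonal.

\begin{definition}[Colimit computations, {\cite[\S 3]{BI}}]
\label{def:computation}
A \emph{colimit computation} is a diagram $D$ built on an increasing sequence of graphs $I_0 \subset \dots \subset I_s$ as follows.
\begin{enumerate}[(i)]
\item The graph $I_0$ is a union of edges, each carrying a basic morphism.
\item For $1 \le j \le s$, a full subgraph $J_j \subset I_{j-1}$ is chosen. The graph $I_j$ is obtained by adding a vertex $p_j$, and an edge $r \to p_j$ for each vertex $r$ of $J_j$. These carry a colimit cocone of $D|_{J_j}$.
\item (\emph{Constructivity}) If $p_i$ is a vertex of $J_j$, then $J_i \subset J_j$.
\end{enumerate}
Its \emph{cost} is $s$ plus the number of edges of $I_0$. It \emph{computes} $R \xrightarrow{f} R$ if this morphism is isomorphic to $D(e)$ for an edge $e$ of $I_s$ with distinct ends. The least cost of such a computation is the \emph{colimit complexity} of $f$.
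\end{definition}

\begin{definition}[Skew programs]
\label{def:skew}
A \emph{skew program} of length $\ell$ is a sequence of polynomials $g_0=1,g_1,\dots,g_\ell$ in which, for each $j \ge 1$, either $g_j = \lambda g_i$ or $g_j = g_i+g_h$, with $\lambda \in \Lambda$ and $i,h<j$. It \emph{computes} each of its terms.
\end{definition}

A skew program of length $\ell$ is in particular a division-free arithmetic circuit with at most $2\ell+1$ vertices.

\section{Useful facts about colimits and linear systems}
\label{sec:facts}

The first lemma removes the intermediate steps of a computation (cf.\ \cite[Lemma 3.19 and Remark 3.23]{BI}).

\begin{lemma}
\label{lem:flatten}
Let $e: p \to q$ be an edge with distinct ends in a colimit computation $D$. Then there are subgraphs $G \subset H \subset I_0$ such that $D(e)$ is isomorphic to the canonical morphism $\colim D|_G \to \colim D|_H$.
\end{lemma}

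\begin{proof}
Starting from $J_j \cap I_0$, rebuild $J_j$ by adjoining its vertices $p_i$ in increasing order of $i$. When $p_i$ is adjoined, all of $J_i$ is already present by constructivity, and the new edges are those of the colimit cocone of $D|_{J_i}$. So every cocone extends uniquely at each stage. Hence $D(p_j)$, with the edges coming from $J_j \cap I_0$, is a colimit of $D|_{J_j \cap I_0}$.

If $e$ lies in $I_0$, let $G$ be the vertex $p$ alone, and let $H$ be $e$ with its two ends. Otherwise $q=p_j$ and $p \in J_j$ for some $j$, and we let $H = J_j \cap I_0$. If $p \in I_0$, again let $G$ be the vertex $p$ alone. If $p=p_i$, let $G = J_i \cap I_0$. In this last case $D(e)$ is the canonical morphism because, for each vertex $r$ of $G$, the edge $r \to p$ lies in $J_j$, so that its composite with $e$ equals the morphism on $r \to q$.
\end{proof}

The second lemma turns a linear system into a program.

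\begin{lemma}
\label{lem:solve}
Let $T$ be a matrix whose entries are constants or constant multiples of variables, and whose $N$ columns are linearly independent over $F$. Suppose that $Ty=b$, where $b$ is a vector of constants and $y \in R^N$ has degree less than $\delta$. Then the entries of $y$ are computed by a skew program of length $\bigO(\eps^2 \delta N^2)$, where $\eps = 1$ if $k$ is infinite, and $\eps = \lfloor \log_2 N \rfloor + 1$ if $k$ is finite.
\end{lemma}

\begin{proof}
After deleting rows, we may assume that $T$ is square and $\det T \neq 0$. Let $K$ be an extension of $k$ of degree $\eps$. Since $K$ has more than $N$ elements and $\deg \det T \le N$, the matrix $T(a)$ is invertible for some $a \in K^n$. We have
\[
y = T(a)^{-1}b + \bigl(\mathrm{Id} - T(a)^{-1}T\bigr)\,y,
\]
and the entries of the matrix in parentheses are linear forms in $x-a$. Write $y = y_0 + \dots + y_{\delta-1}$, with $y_j$ homogeneous of degree $j$ in $x-a$. Comparing homogeneous components gives
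\[
y_0 = T(a)^{-1}b, \qquad y_{j+1} = y_j - T(a)^{-1}Ty_j .
\]
Multiplying a vector by $T$, or by $T(a)^{-1}$, takes $\bigO(N^2)$ steps. So $y$ is computed by a skew program over $K$ of length $\bigO(\delta N^2)$.

Now record each element of $K[x]$ by its $\eps$ coordinates in $R$, with respect to a $k$-basis of $K$ beginning with $1$. Each step over $K$ becomes $\bigO(\eps^2)$ steps over $k$, and each entry of $y$ is its own first coordinate.
\end{proof}

\section{Colimit complexity of morphisms vs skew complexity of polynomials}
\label{sec:comparison}

We first pass from programs to colimits. This extends \cite[Proposition 5.6]{BI}, which treats formulas, and it is not needed for the theorem that follows.

\begin{proposition}
\label{prop:converse}
If $f$ is computed by a skew program of length $\ell$, then $R \xrightarrow{f} R$ has a colimit computation of cost at most $3\ell+2$.
\end{proposition}

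\begin{proof}
Take vertices $q_0,\dots,q_\ell$ carrying $R$, with an identity loop at $q_0$. For a step $g_j = \lambda g_i$, add an edge $q_j \xrightarrow{\lambda} q_i$. For a step $g_j = g_i+g_h$, add a vertex carrying $R \oplus R$, and edges $\Delta,i_1,i_2$ to it from $q_j,q_i,q_h$ respectively. A cocone with vertex $W$ amounts to elements $w_j \in W$, the images of $1 \in D(q_j)$, satisfying $w_j = \lambda w_i$ or $w_j = w_i+w_h$ according to the step. That is, $w_0$ is arbitrary and $w_j = g_jw_0$. So the colimit of the whole diagram is $R$, and the morphism to it from $q_j$ is multiplication by $g_j$.
\end{proof}

We now come to the theorem of Basu and Isik, with an explicit bound.

\begin{theorem}
\label{thm:main}
Suppose that $R \xrightarrow{f} R$ is computed by a colimit computation of cost $c$ in $R\Mod$. Then $f$ is computed by a skew program, and hence by an arithmetic circuit over $k$, of size $\bigO(c^5\log^2(2c))$. If $k$ is infinite, size $\bigO(c^5)$ suffices.
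\end{theorem}

\begin{proof}
Take $G \subset H \subset I_0$ as in Lemma~\ref{lem:flatten}, and identify both colimits with $R$ so that the canonical morphism is multiplication by $f$.

\smallskip
\emph{Cocones as vectors.}
Number the standard basis vectors of the modules at the vertices of $G$ by $1,\dots,m$, and continue through the remaining vertices of $H$ up to $m'$. The ranks of the source and target of a basic morphism add up to at most $3$, so $m \le m' \le 3c$.

A family of homomorphisms from the modules on $G$ to a module $W$ is given by the vector $w \in W^m$ of images of the basis vectors. The cocone conditions are equations of the forms $w_i = \lambda w_j$ (with $\lambda \in \Lambda$), $w_i = w_j+w_h$ and $w_i=0$. We write them as $Aw=0$. Here $A = A_0+A_1$, where $A_0$ is constant and each nonzero entry of $A_1$ is the negative of a variable. In the same way $H$ gives a matrix $B$ with $m'$ columns.

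Let $u \in R^m$ and $v \in R^{m'}$ be the two colimit cocones, and let $\pi$ denote projection to the first $m$ coordinates. By the definition of the canonical morphism,
\begin{equation}
\label{eqn:fu}
\pi v = fu.
\end{equation}
The universal property of $u$ says that, for every $R$-module $W$, the map
\begin{equation}
\label{eqn:universal}
W \longrightarrow \{w \in W^m \mid Aw=0\}, \qquad g \longmapsto (u_1g,\dots,u_mg),
\end{equation}
is bijective.

\smallskip
\emph{Consequences of the universal property.}
Let $d = \deg u$. We claim the following.
\begin{enumerate}[(a)]
\item $u(0) \neq 0$.
\item $d<m$.
\item The vectors $Y \in F[t]^m$ with $A(tx)Y=0$ and $\deg_t Y \le d$ are exactly the vectors $g\,u(tx)$ with $g \in F$.
\end{enumerate}
For (a), take $W = R/(x_1,\dots,x_n)$ in \eqref{eqn:universal}. For (b), taking $W=F$ shows that $A$ has rank $m-1$. The signed maximal minors of $m-1$ independent rows form a nonzero solution of $Aw=0$ in $R^m$, of degree less than $m$. Taking $W=R$ shows that this solution is a polynomial multiple of $u$. For (c), take $W=F[t]$, with $x_i$ acting as multiplication by $tx_i$. The solutions of $A(tx)Y=0$ are then the vectors $g\,u(tx)$ with $g \in F[t]$, and for $g \neq 0$ such a vector has degree $\deg_t g + d$ in $t$.

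The same three statements hold for $B$, $v$, $m'$ and $d' = \deg v$.

\smallskip
\emph{The linear system.}
Consider unknown vectors $Y \in F[t]^m$ and $Z \in F[t]^{m'}$, of degrees at most $d$ and $d'$ in $t$, subject to
\begin{equation}
\label{eqn:system}
A(tx)Y=0, \qquad B(tx)Z=0, \qquad Z(0)=v(0), \qquad Y(1)=\pi Z(1).
\end{equation}
By (c), the first two equations say that $Y = g\,u(tx)$ and $Z = g'\,v(tx)$ with $g,g' \in F$. By (a), the third then says that $g'=1$. By \eqref{eqn:fu}, the fourth then says that $g=f$. Thus \eqref{eqn:system} has exactly one solution, namely
\begin{equation}
\label{eqn:solution}
Y = f(x)\,u(tx), \qquad Z = v(tx).
\end{equation}

Write $Y = \sum_j Y_jt^j$ and $Z = \sum_j Z_jt^j$, and list the entries of all the $Y_j$ and $Z_j$ in a vector $y$. By (b), the length of $y$ is
\[
N = m(d+1)+m'(d'+1) \le 18c^2 .
\]
The first equation of \eqref{eqn:system} reads $A_0Y_j + A_1Y_{j-1}=0$ for $0 \le j \le d+1$, with $Y_{-1}=Y_{d+1}=0$. The second is similar, and the last two have coefficients in $k$. So \eqref{eqn:system} takes the form $Ty=b$, where $b$ is constant and the entries of $T$ are constants or constant multiples of variables. The columns of $T$ are independent over $F$ because the solution is unique. By \eqref{eqn:solution} and \eqref{eqn:fu}, the entries of this solution are polynomials of degree at most $d'<3c$.

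Lemma~\ref{lem:solve} now gives a skew program of length $\bigO(\eps^2c^5)$ for $y$, where $\eps = \bigO(\log(2c))$, and $\eps=1$ if $k$ is infinite. Among the entries of $y$ are those of $Y_0 = f\,u(0)$. By (a), one of them is a nonzero constant times $f$, and one more step computes $f$.
\end{proof}

\begin{remark}
\label{rem:isolated}
In Definition~\ref{def:computation} the initial diagram is made up of basic morphisms, so it has no isolated vertices. The theorem remains true if isolated vertices, carrying arbitrary modules, are allowed at no cost. Such vertices contribute direct summands to the two colimits, and the canonical morphism respects these decompositions. Since $R$ is indecomposable, each colimit has just one nonzero summand. If $f$ is not constant, then the morphism is neither zero nor invertible, so neither of these summands comes from an isolated vertex. Thus the isolated vertices of $I_0$ can be deleted from $G$ and $H$.
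\end{remark}

\begin{remark}
\label{rem:VBP}
By Proposition~\ref{prop:converse} and Theorem~\ref{thm:main}, a sequence $(f_n)_{n>0}$ has polynomially bounded colimit complexity if and only if it has skew programs of polynomially bounded length. By results of Toda \cite{Toda} and of Malod and Portier \cite{MP}, the latter holds if and only if $f_n$ is the determinant of a matrix of polynomially bounded size whose entries are variables and constants. This class of sequences is usually denoted $\mathrm{VBP}$ or $\mathrm{VP}_{\mathrm{ws}}$.
\end{remark}

\section{Open problems and future directions}
\label{sec:open}

We close with two questions raised by the proof.
\begin{enumerate}[1.]
\item What is the best exponent in Theorem~\ref{thm:main}? The matrix $T$ is sparse and largely of block Toeplitz form, but we have treated $T(a)^{-1}$ as an arbitrary matrix.
\item Which polynomials have cheap computations if constructivity is dropped, or if limits are allowed together with colimits, as in the mixed computations of \cite{BI}? Lemma~\ref{lem:flatten} does not apply in these settings, and we lose the bound on the number of unknowns.
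\end{enumerate}

\end{document}
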